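# Equivariant Bökstedt periodicity for groups with cyclic Sylow subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the graded ring $\pi_*^G\mathrm{ETHH}(H\underline{\mathbb F}_p)$ for every prime $p$ and every finite group $G$ with cyclic Sylow $p$-subgroups, in particular for all $C_{p^n}$. For $G=C_p$ we also compute the $RO(G)$-graded ring. For $G=C_p$ and $p$ odd, our answer corrects the one stated by Chan, Gotliboym, Klang and Wisdom.

## 1. Introduction

Fix a prime $p$ and put $k=\mathbb F_p$. For a finite group $G$, let $H=H_G$ be the Eilenberg–MacLane $G$-spectrum of the constant Green functor $\underline k$. As a genuine $G$-spectrum, its equivariant topological Hochschild homology [CGK] is
$$T_G=\mathrm{ETHH}(H)=H\otimes_{H\otimes H}H .$$

### Previous results

- Bökstedt [Bö] proved that $\pi_*\mathrm{THH}(k)=k[b]$ with $|b|=2$.
- Adamyk, Gerhardt, Hess, Klang and Kong [AGHKK, Theorem 5.2.2] determined $T_{C_2}$ additively for $p=2$.
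- Chan, Gotliboym, Klang and Wisdom [CGKW] treat groups of order prime to $p$, and $G=C_p$ for $p$ odd. Their main theorem states that $\pi_*^{C_p}T_{C_p}$ is the subring of $\Gamma[a]\otimes k[b,c]\otimes\Lambda[d,e]$ generated by $b$ and the monomials divisible by $e$ or by a divided power of $a$. They ask for the $RO(C_p)$-graded ring.

The paper [CGKW] also announces a computation of the integer-graded ring for $C_2$ by Chan and Vogeli. I have not seen that work and claim no priority for that case. I know of no previous computation for a group of order divisible by $p^2$.

**The formula of [CGKW] is incorrect for every odd $p$, even additively.** It rests on the assertion that $\Phi^{C_p}H$ is formal, which Remark 2.2 disproves. We use the Tate-square strategy of [CGKW], but not its computation.

Theorem A gives the correct ring for $C_p$ at all primes. Theorem B answers the $RO(C_p)$-graded question. Theorems C and D give the whole ring for all groups with cyclic Sylow $p$-subgroups.

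### Notation

Let $|b|=|c|=|\nu|=2$ and $|d|=1$. Put $A_*=k[c]\otimes\Lambda[d]$ for $p$ odd, and $A_*=k[d]$ with $c=d^2$ for $p=2$. Put
$$R=k[b,c,\nu]/(\nu^p-c^{p-1}\nu-b^p),\qquad a=\nu-b .$$
The relation can also be written $a^p=c^{p-1}\nu$. The monomials $b^i\nu^jc^l$ with $0\le i<p$ form a basis of $R$. Those with $l\le (p-1)j$ span a subring $S$. Those with $1\le l\le(p-1)j$ span an ideal $S^+$ of $S$.

Define $R$-modules
$$E=\bigoplus_{n\ge0}k[b,c]/(c^{p-2})\cdot e_n,\qquad 
\widetilde E=\bigoplus_{n\ge0}k[b,c]/(c^{p-1})\cdot e_n,$$
where $|e_n|=2n+3$ and $ae_n=(n+1)e_{n+1}$. Thus $E=0$ when $p=2$. Classes with negative subscripts are zero.

The ring $H^{-*}(C_{p^m};k)$ is free over $k[s]$ on $1,x$, where $|x|=-1$ and $|s|=-2$. Here $x^2=0$, except that $x^2=s$ when $p^m=2$. Let
$$K_m=H^{-*}(C_{p^m};k)[[b]]$$
be the graded ring of homogeneous power series. It is the homotopy ring of $\mathrm{THH}(k)^{hC_{p^m}}$ for the trivial action.

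### Results

**Theorem A.** *Let $p$ be any prime.*

1. *There is a ring isomorphism $\pi_*\Phi^{C_p}T_{C_p}\cong (R\oplus E)\otimes_{k[c]}A_*$, where $E^2=0$.*
2. *The map $q$ from this ring to $\pi_*T_{C_p}^{tC_p}=K_1[s^{-1}]$ is given by*
$$q(b)=b,\quad q(c)=s^{-1},\quad q(d)=xs^{-1},\quad q(E)=0,\quad q(\nu)=-\sum_{i\ge1}b^{p^i}s^{p^i-1}.$$
3. *The ring $\pi_*^{C_p}T_{C_p}$ is the subring*
$$\mathcal R_1=S\oplus dc^{-1}S^+\oplus E\oplus dE .$$

Let $\lambda$ be a faithful complex character of $C_p$, and write $H_\star$ for the $RO(C_p)$-graded coefficient ring of $H$. Let $a_\lambda$ and $u_\lambda$ be the Euler and orientation classes, scaled so that $u_\lambda/a_\lambda=c$.

**Theorem B.** *There is a class $N\in\pi^{C_p}_{2+(p-1)\lambda}T_{C_p}$ with $a_\lambda^{p-1}N=\nu$. Put*
$$\mathcal P=H_\star[b,N]\big/\big(a_\lambda^{p(p-1)}N^p-u_\lambda^{p-1}N-b^p\big).$$
*Then the $RO(C_p)$-graded homotopy ring is the split square-zero extension*
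$$\pi^{C_p}_\star T_{C_p}\cong\mathcal P\oplus\bigoplus_{l\ge0}\mathcal P[a_\lambda^{-1}]/(u_\lambda^{p-2})\cdot e_{pl}.$$

For larger groups, let $O=S^+\oplus\widetilde E$ be the non-unital ring in which $\widetilde E^2=0$ and $S^+\subset R$ acts on $\widetilde E$ as above. Make it a $k[b,s]$-algebra by
$$sS^+=0,\qquad s\cdot c^le_n=c^{l+p-2}e_{n-p+1}.$$
Since $s$ acts locally nilpotently,
$$O_m=H^{-*}(C_{p^m};k)\otimes_{k[s]}O=O\oplus xO$$
is a non-unital $K_m$-algebra.

Define rings $\mathcal R_m$ and maps $\chi_m:\mathcal R_m\to K_m$ recursively, starting from $\mathcal R_1$ and $\chi_1=q$.

- Put $\mathcal R_{m+1}=\mathcal R_m\oplus O_m$, where the subring $\mathcal R_m$ acts on the ideal $O_m$ through $\chi_m$.
- On $\mathcal R_m$, the map $\chi_{m+1}$ is $\chi_m$ followed by inflation, $b\mapsto b$, $x\mapsto x$, $s\mapsto0$.
- On $O_m$, it kills $\widetilde E\oplus x\widetilde E$ and sends $r+xr'$ to $q(r)+xq(r')$ for $r,r'\in S^+$. Here $q(r)$ is read as a power series in $b$ and $s$.

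**Theorem C.** *For every prime $p$ and every $n\ge1$, there is an isomorphism of graded $k[b]$-algebras*
$$\pi_*^{C_{p^n}}T_{C_{p^n}}\cong\mathcal R_n=\mathcal R_1\oplus O_1\oplus\dots\oplus O_{n-1}.$$
*This ring is free over $k[b]$. Its Poincaré series is*
$$\frac1{1-z^2}+\frac{z^2-z^{2p-1}+(n-1)(z^2-z^{2p})}{(1-z)^2(1-z^2)} .$$

For $n=1$, the ring stated in [CGKW] has this series without the term $-z^{2p-1}$. The two answers first differ additively in degree $2p-1$. Also, that ring is $k[b]$ modulo nilpotents, whereas $\mathcal R_1$ contains the polynomial ring $k[b,\nu]$.

Put $\mathcal R_0=k[b]$. Assign weights in $\mathbb Z/(p-1)$ as follows: $b,\nu,d$ have weight $0$; $c$ and the $e_j$ have weight $1$; and $x,s$ have weight $-1$.

**Theorem D.** *Let $G$ have a cyclic Sylow $p$-subgroup $C$ of order $p^n$, and put $f=|N_G(C)/C_G(C)|$. Let $\mathcal R_n^{(f)}\subset\mathcal R_n$ be the sum of the weight spaces whose weight is divisible by $f$. For every commutative $\mathbb F_p$-algebra $U$ there is a ring isomorphism*
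$$\pi_*^G\mathrm{ETHH}(H\underline U)\cong\mathcal R_n^{(f)}\otimes_{k[b]}\mathrm{THH}_*(U).$$
*In particular $\pi_*^GT_G\cong\mathcal R_n^{(f)}$.*

## 2. Preliminaries

Ring spectra are $\mathbb E_\infty$. The functor $\mathrm{THH}=S^1\otimes-$ preserves pushouts. It commutes with colimit-preserving symmetric monoidal functors, such as restriction, inflation and geometric fixed points. Hence $T_G$ is an algebra over $W=\mathrm{THH}(k)$, and its underlying spectrum is $W$ with trivial action.

Besides $\pi_*W=k[b]$, we use two published computations.

- $\mathrm{THH}_i(\mathbb Z)=0$ for $0<i<2p-1$ [Bö].
- The ring $Z=\tau_{\ge0}\mathbb Z^{tC_p}$ is equivalent to $\mathrm{THH}(k)$ [NS, Corollary IV.4.13]. We need only that $Z$ admits some $k$-algebra structure.

The Tate square of $H$ identifies $A=\Phi^{C_p}H$ with $\tau_{\ge0}k^{tC_p}$. So $\pi_*A=A_*$, with $c=s^{-1}$ and $d=xs^{-1}$. Moreover $A\simeq Z\otimes_{\mathbb Z}k$ and $\pi_*Z=k[c]$.

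Put $B=\mathrm{THH}(A)=\Phi^{C_p}T_{C_p}$ and $F=(T_{C_p})^{C_p}$. The Tate square of $T_{C_p}$ is a pullback of $W$-algebras
$$\begin{array}{ccc}F&\longrightarrow&B\\ \downarrow&&\ \downarrow q\\ W^{hC_p}&\longrightarrow&W^{tC_p}.\end{array}\tag{1}$$
Let $\varepsilon:B\to A$ be the augmentation, and let $\psi:B\to W$ be induced by $A\to\pi_0A=k$.

### Symmetries

The square (1), the ring $Z$, and the maps $\varepsilon,\psi$ are functorial in the groupoid $BC_p$. So $\mathrm{Aut}(BC_p)=BC_p\rtimes\mathbb F_p^\times$ acts on them. The action of $\mathbb F_p^\times$ grades their homotopy groups by *weights* in $\mathbb Z/(p-1)$, normalized so that $c$ has weight $1$. Then $b$ and $d$ have weight $0$.

Let $\mathbb T$ and $\mathbb T'$ be two copies of the $p$-completed circle $B\mathbb Z_p$. Multiplication by $p$ gives an $\mathbb F_p^\times$-equivariant fibration
$$BC_p\to B\mathbb T'\to B\mathbb T,\tag{2}$$
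and hence an action of $\mathbb T\rtimes\mathbb F_p^\times$ on the objects above. The pullback of (2) to $BC_{p^m}$ has total space $BC_{p^{m+1}}$. So this action restricts to the residual action of $C_{p^{m+1}}/C_p$. It is not the usual circle action on THH.

Since $H_*(\mathbb T;k)=\Lambda[D]$, we obtain a derivation $D$ of degree $1$ with $D^2=0$. In the Serre spectral sequence of (2), the class $s$ survives and $x$ transgresses nontrivially. Scale $x$ so that $Dx=1$. Then
$$Db=Dc=0,\qquad Dd=c,$$
and $D$ raises weight by $1$.

### Two tools

**Lemma 2.1.** *As an $A_*$-algebra, $\pi_*(B/b)[c^{-1}]$ is a product of $p$ copies of $A_*[c^{-1}]$.*

*Proof.* We have $B/b=B\otimes_Wk=\mathrm{HH}(A/k)$. Hochschild homology commutes with localization, so
$$(B/b)[c^{-1}]=\mathrm{HH}(k^{tC_p}/k)=\mathrm{HH}(k^{hC_p}/k)[s^{-1}].$$
For a finite $p$-group $V$ and finite-dimensional $k[V]$-modules $M,M'$, the map
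$$M^{hV}\otimes_{k^{hV}}M'^{\,hV}\to(M\otimes_kM')^{hV}$$
is an equivalence, because $M$ is an iterated extension of trivial modules.

Take $V=C_p\times C_p$ with diagonal subgroup $\Delta$, and let $M=M'$ be the algebra of functions on $V/\Delta$. The $V$-set $(V/\Delta)^2$ consists of $p$ copies of $V/\Delta$. Therefore $\mathrm{HH}(k^{hC_p}/k)\simeq\prod_{1}^{p}k^{hC_p}$. ∎

**Remark 2.2.** Let $p$ be odd. If $A$ were formal, even as an associative $k$-algebra, then $k^{tC_p}$ would be the formal algebra $k[c^{\pm1}]\otimes\Lambda[d]$. The Hochschild homology of that algebra is infinite-dimensional in degree $0$. By Lemma 2.1 the true dimension is $p$. So the equivalence $A\simeq k\otimes S^1_+\otimes\Omega S^3_+$ of $\mathbb E_2$-$k$-algebras used in [CGKW, §5.1] does not exist.

For the second tool, let $X$ be a connective $k$-algebra with $\pi_0X=k$. The functor $Y\mapsto k\otimes_Yk$, on rings over $k$, preserves pushouts and has a natural pinch map. Applying it to $k\otimes X=(k\otimes k)\otimes_kX$ gives
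$$k\otimes_X\mathrm{THH}(X)\simeq k\otimes_{k\otimes X}k\simeq W\otimes_k(k\otimes_Xk).\tag{3}$$
This is an isomorphism of Hopf algebras on homotopy groups. The filtration $\tau_{\ge j}X\otimes_X\mathrm{THH}(X)$ then gives a strongly convergent multiplicative spectral sequence
$$\pi_*X\otimes k[b]\otimes\pi_*(k\otimes_Xk)\Longrightarrow\pi_*\mathrm{THH}(X).\tag{4}$$
Its differential $\partial_r$, for $r\ge2$, raises the filtration $j$ by $r-1$.

## 3. The geometric fixed points

Write $\sigma$ for Connes' operator. It is a derivation on $\pi_*B$.

**Lemma 3.1.** *There is a class $\nu\in\pi_2B$ of weight $0$ such that*
$$\varepsilon(\nu)=0,\qquad\psi(\nu)=b,\qquad\nu\ne b,\qquad D\nu\in k\cdot\sigma c,$$
*and*
$$b^p=f(\nu,c)+d\cdot\sigma c\cdot g(\nu,c)\tag{5}$$
*for homogeneous polynomials $f,g$ of degrees $p$ and $p-2$.*

*Proof.* Apply (4) to $Z$. The ring $\pi_*(k\otimes_Zk)$ is exterior on the image of $\sigma c$. The class $b$ survives, since there is nothing in total degree $1$. So the spectral sequence collapses, and $\pi_*\mathrm{THH}(Z)$ is free over a polynomial ring $k[c,\nu]$ on $1,\sigma c$. We take $\nu$ to be the unique class of degree $2$ that maps to $0$ in $\pi_2Z$ and to $b$ in $\pi_2W$. By uniqueness it has weight $0$. By degree, $D\nu\in k\cdot\sigma c$. Denote its image in $\pi_2B$ also by $\nu$.

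Bökstedt's vanishing result gives $\pi_2\mathrm{THH}(Z)\cong\pi_2\mathrm{HH}(Z/\mathbb Z)$. This group is killed by $p$, so it injects into $\pi_2$ of
$$\mathrm{HH}(Z/\mathbb Z)\otimes_{\mathbb Z}k=\mathrm{HH}(A/k)=B/b.$$
Hence $\nu\ne b$.

Put $V=\mathrm{THH}(\mathbb Z)\otimes_{\mathbb Z}k$, with augmentation ideal $\bar V$. There is a fibre sequence
$$W\otimes_V\bar V\to W\to\mathrm{HH}(k/\mathbb Z).$$
The last term has a divided power algebra as its homotopy ring, so $b^p$ maps to zero there. The module $\bar V$ is $(2p-1)$-connective and the cofibre of $V\to W$ is $2$-connective. Hence $\bar V\to W\otimes_V\bar V$ is onto on $\pi_{2p}$, and $b^p$ comes from $\pi_{2p}V$.

It follows that $b^p\in\pi_*B$ comes from
$$\pi_*(\mathrm{THH}(Z)\otimes_{\mathbb Z}k)=\pi_*\mathrm{THH}(Z)\otimes_{k[c]}A_* .$$
This is (5). ∎

Put $Q=k\otimes_Ak$ and $B_0=k\otimes_AB\simeq W\otimes_kQ$. The bar spectral sequence $\mathrm{Tor}^{A_*}(k,k)\Rightarrow\pi_*Q$ shows that $\pi_1Q=0$ and that $\pi_2Q$ is spanned by the suspension $[d]$. By (4), the kernel of $\pi_2B\to\pi_2B_0$ is spanned by $c$. The class $a=\nu-b$ is nonzero and is killed by both $\varepsilon$ and $\psi$. So it maps to a generator $\gamma_1$ of $\pi_2Q$.

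The next lemma uses the standard Hopf algebra method for locating differentials, as in [AR].

**Lemma 3.2.** *Let $p$ be odd.*

1. *We have $\pi_*Q=\Gamma\otimes\Lambda[e]$. Here $\Gamma$ is a divided power algebra with basis $\gamma_n$ of degree $2n$ and weight $0$, and $e=D\gamma_1$ has weight $1$. The coproduct satisfies*
$$\Delta\gamma_n\equiv\sum_i\gamma_i\otimes\gamma_{n-i}\pmod{e\otimes e}.$$
2. *Let $\delta\ne0$ be a homogeneous derivation and coderivation of $\pi_*B_0$ that kills $b$ and $e$. Let $n$ be least with $\delta\gamma_n\ne0$. Then $n$ is a power of $p$, and $\delta\gamma_n$ lies in the span of $\gamma_1$, $e$ and the $b^{p^i}$. If $\delta$ has odd degree, there is $\alpha\in k^\times$ with $\delta\gamma_m=\alpha\gamma_{m-n}e$ for all $m$.*
3. *We have $D\gamma_m=\gamma_{m-1}e$.*

*Proof.* (1) The bar spectral sequence is one of Hopf algebras, starting from $\Gamma[[d]]\otimes\Lambda[[c]]$, the divided power algebra on $[d]$ tensored with the exterior algebra on $[c]$. Its even classes have weight $0$ and its odd classes have weight $1$, so it collapses. Each $\pi_iQ$ therefore has dimension at most one.

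Let $\xi$ be dual to $\gamma_1$. It is primitive because $\pi_1Q=0$. Its powers are nonzero, as one sees in the associated graded. So $k[\xi]$ is the even part of the dual Hopf algebra. Taking $\gamma_n$ dual to $\xi^n$ gives the divided power structure and the coproduct formula.

Suspension is induced by an equivariant map $\Sigma\tau_{\ge1}A\to Q$. Hence $D[d]=\pm[c]\ne0$.

(2) Since $\delta$ is a derivation, $\gamma_n$ is indecomposable, so $n$ is a power of $p$. Since $\delta$ is a coderivation that vanishes below degree $2n$, the class $\delta\gamma_n$ is primitive. By (1), the listed classes span the primitives.

Suppose $\delta$ has odd degree. Then $\delta\gamma_n=\alpha e$. Every $\delta\gamma_m$ lies in the ideal $(e)$, so $\delta$ kills $(e)$. Therefore
$$\Delta\delta\gamma_m=\sum_i(\delta\gamma_i\otimes\gamma_{m-i}+\gamma_i\otimes\delta\gamma_{m-i}).$$
By induction on $m>n$, the class $\delta\gamma_m-\alpha\gamma_{m-n}e$ is primitive of odd degree greater than $3$. So it is zero.

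(3) Apply (2) to $D$. ∎

**Proposition 3.3.** *As an $A_*[b]$-module, $\pi_*B=P\oplus J$. Here $P$ is free on $1,a,\dots,a^{p-1}$. The module $J$ is free over $A_*[b]/(c^{p-2})$ on classes $e_n$, $n\geq0$, of degree $2n+3$ and weight $1$, with $e_{pl+i}=a^ie_{pl}/i!$ for $0\le i<p$.*

*For $p$ odd, $e_n$ maps to $\gamma_ne\in\pi_*B_0$. The only nonzero differential in (4) for $A$ is determined by*
$$\partial_{2p-3}\gamma_m=\alpha c^{p-2}\gamma_{m-p}e,\qquad\alpha\in k^\times.\tag{6}$$

*Proof.* For $p=2$, the ring $\pi_*Q$ has basis $1,\gamma_1$. Both lift to $B$, so (4) collapses and the claim follows.

Let $p$ be odd. The classes $b,\gamma_1,e$ lift to $b,a,Da$, so they are permanent cycles. If (4) collapsed, $\pi_*B$ would be free of infinite rank over $A_*[b]$, contrary to Lemma 2.1.

*The first differential.* Let $\partial_r$ be the first nonzero differential. On $\pi_*B_0$ it has the form $\omega\delta$, where $\omega$ generates $A_{r-1}$ and $\delta$ is a derivation of degree $-r$.

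The analogous spectral sequence for $B\otimes_AB$ starts from $A_*\otimes\pi_*B_0\otimes\pi_*B_0$. The Leibniz rule determines its differentials up to $\partial_r$. Naturality for the pinch map $B\to B\otimes_AB$ therefore shows that $\delta$ is a coderivation.

Let $n=p^j\ge p$ be as in Lemma 3.2(2). If $r$ were even, then $\delta\gamma_n$ would have weight $0$ and degree $2p^i$ for some $i$. Then $\omega=dc^{p^j-p^i-1}$ would have weight $-1$. This is impossible, since $\partial_r$ preserves weight. So $r=2n-3$ and
$$\partial_r\gamma_m=\alpha c^{n-2}\gamma_{m-n}e.$$
The next page is
$$A_*[b]\{\gamma_m:m<n\}\ \oplus\ A_*[b]/(c^{n-2})\,\{\gamma_me:m\ge0\}.\tag{7}$$

*Its length.* The generators $\gamma_{p^i}$ with $i<j$ have degree at most $r$, so they support no later differential. Thus the first summand of (7) consists of permanent cycles. The second summand is $c$-power torsion, so it can only hit torsion classes. Hence the first summand survives unchanged.

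The second summand lies in filtration less than $2n-4$. So every class of $\pi_*B$ of filtration at least $2n-4$ lies in the free $A_*[b]$-submodule generated by lifts of the $\gamma_m$ with $m<n$. It follows that $\pi_*B[c^{-1}]$ is free of rank $n$ over $A_*[c^{-1}][b]$. Lemma 2.1 gives $n=p$.

*Later differentials.* A torsion class $d^\epsilon c^lb^i\gamma_me$ has weight $l+1$, where $0\le l\le p-3$. A differential between torsion classes must therefore preserve $l$, and so can raise filtration by at most one. Hence there are no later differentials.

*Extensions.* Choose a lift $y$ of $\gamma_{pl}e$ of weight $1$. By (6), the class $c^{p-2}y$ has filtration greater than $2p-4$. So it equals $c^{p-2}y'$ for some $y'\in P$ of positive filtration and weight $1$. Put $e_{pl}=y-y'$ and $e_{pl+i}=a^ie_{pl}/i!$. These classes lift the $\gamma_ne$ and are killed by $c^{p-2}$. The resulting map $P\oplus J\to\pi_*B$ is an isomorphism on associated graded modules. ∎

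Let $E\subset J$ be the $k[b,c]$-span of the $e_n$. Then $J=E\oplus dE$ is the ideal of $c$-power torsion classes.

**Proposition 3.4.** *We have $D\nu=e_0$, $DE=0$, $E^2=0$, and $\nu^p-c^{p-1}\nu=b^p$.*

*Proof.* For $p=2$ we have $E=0$ and $\sigma c=\sigma(d^2)=0$. By Lemma 3.1, this gives the first three claims.

Let $p$ be odd. The class $D\nu-e_0$ has degree $3$, weight $1$ and positive filtration, so it is a multiple of $dc$. The map $\varepsilon$ kills $D\nu$ and all torsion classes, but not $dc$. Hence $D\nu=e_0$. In particular $\sigma c$ is a unit multiple of $e_0$.

Let $E_1=k[b]\{e_n\}$ be the weight $1$ part of $E$. We claim that every even torsion $D$-cycle of weight $2$ is zero. Such a class has the form $dcy$ with $y\in E_1$. For $p=3$ it vanishes. For $p\ge5$, we have $Dy\in dE$, so $D(dcy)=c^2y$. This is nonzero unless $y=0$, because $p-2\ge3$. This proves the claim.

For $y,y'\in E_1$, apply the claim first to $Dy$ and then to $yy'$. This gives $DE=0$ and $E^2=0$.

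Now take the weight $0$ part of (5). For $p$ odd, its second term is a multiple of $dc^{p-2}e_0=0$. For $p=2$ it vanishes since $\sigma c=0$. The first term involves only $\nu^p$, $c^{p-1}\nu$ and, for $p=2$, also $c^2$. Applying $\varepsilon$ and $\psi$ gives
$$b^p=\nu^p+\beta c^{p-1}\nu,\qquad\beta\in k.$$
The element $z=\nu/c$ of $\pi_0(B/b)[c^{-1}]$ is nonzero by Proposition 3.3, and it satisfies $z^p+\beta z=0$. By Lemma 2.1 this ring is a product of copies of $\mathbb F_p$, so $z^p=z$. Hence $\beta=-1$. ∎

The relation gives $a^pE=0$, so $ae_n=(n+1)e_{n+1}$ for all $n$. This completes the proof of Theorem A(1).

## 4. The group $C_p$

### Proof of Theorem A(2) and (3)

The values of $q$ on $b,c,d$ follow from naturality. We have $q(E)=0$ because $q(c)$ is invertible.

The element $z=s\,q(\nu)$ lies in $\pi_0W^{tC_p}=k[[bs]]$ and satisfies $z^p-z=(bs)^p$. Its constant term is zero because $\varepsilon(\nu)=0$. The unique such series is $-\sum_{i\ge1}(bs)^{p^i}$. This proves (2).

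The map $q$ induces an isomorphism
$$A_{>0}[b]\cong K_1[s^{-1}]/K_1.\tag{8}$$
So the Mayer–Vietoris sequence of (1) identifies $\pi_*F$ with the subring $q^{-1}(K_1)$ of $\pi_*B$. This subring contains $J$.

For $0\le i<p$ and $\epsilon\in\{0,1\}$, we have
$$q(d^\epsilon b^i\nu^jc^l)=x^\epsilon\, b^{i+pj}\,s^{(p-1)j-l-\epsilon}\cdot(\text{a unit of }k[[bs]]).$$
In a fixed degree, distinct monomials have distinct values of $i+pj$, and hence distinct leading powers of $s$. So a linear combination maps into $K_1$ exactly when each of its monomials satisfies $l+\epsilon\le(p-1)j$. This proves (3). ∎

### Proof of Theorem B

Write $T=T_{C_p}$, and let $T^h$ be its Borel completion.

*The class $N$.* In degrees generated by $1$ and $\lambda$, the homotopy of $T^h$ is $K_1[u_\lambda^{\pm1}]$, with $a_\lambda=su_\lambda$. The cofibre of $a_\lambda^{p-1}$ on the sphere is a finite free $C_p$-spectrum, so $T/a_\lambda^{p-1}\simeq T^h/a_\lambda^{p-1}$.

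Since $s^{p-1}$ divides $q(\nu)$ in $K_1$, there is a class $N$ with $a_\lambda^{p-1}N=\nu$. Its image in $T^h$ is $u_\lambda^{1-p}q(\nu)/s^{p-1}$. So its underlying class is a unit multiple of $b^p$. The defining relation of $\mathcal P$ lies in integer degree $2p$, and it holds because $\pi_*F\subset\pi_*B$.

*The module structure.* Put $\widetilde H=\widetilde EC_p\otimes H$ and $\mathcal X=\widetilde H/c^{p-2}$. Then
$$\pi_\star\mathcal X=H_\star[a_\lambda^{-1}]/(u_\lambda^{p-2}).$$
The underlying spectrum of $\mathcal X$ is zero, and $c$ is invertible on $W^{tC_p}$. So the Tate square gives
$$\mathrm{map}_H(\mathcal X,T)\simeq\mathrm{map}_A(A/c^{p-2},B)=:M.\tag{9}$$
Thus each $e_{pl}$ extends to a map $f_l:\Sigma^{2pl+3}\mathcal X\to T$. Multiplying the unit and the $f_l$ by $b^iN^j$ gives
$$\bigoplus_{0\le i<p,\ j\ge0}\Sigma^{2i+j(2+(p-1)\lambda)}\Big(H\oplus\bigoplus_{l\ge0}\Sigma^{2pl+3}\mathcal X\Big)\longrightarrow T.\tag{10}$$
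This is an equivalence on underlying spectra by Bökstedt's theorem, and on geometric fixed points by Theorem A(1). So it is an equivalence, and it gives the stated $\mathcal P$-module structure.

For $p=2$ we have $\mathcal X=0$ and the proof is complete. In that case (10) recovers the splitting of [AGHKK].

*The square-zero property.* Let $p$ be odd. Since $\widetilde H\otimes_H\mathcal X\simeq\mathcal X$, we have
$$f_j(\xi)f_l(\xi')=\pm e_{pj}f_l(\xi\xi')\qquad\text{for }\xi,\xi'\in\pi_\star\widetilde H.$$
It therefore suffices to show that the map $e_{pj}f_l$ is zero on $\pi_\star$.

Because $A/c^{p-2}=\tau_{<2p-4}A$, the groups $\pi_*M$ carry weights and the operator $D$. There is an exact sequence
$$0\to(\pi_*B)/c^{p-2}\to\pi_*M\to J\to0 .$$
It is compatible with $D$ up to sign. Its first map has odd degree and raises weight by $1$.

Choose $f_l$ of weight $1$. Since $E^2=0$, the class $e_{pj}f_l$ comes from an odd class $y\in(\pi_*B)/c^{p-2}$ of weight $1$. So $y\equiv dch$ modulo $E$, for some $h\in k[b]\{1,\dots,a^{p-1}\}$. If $p=3$, this already says that $y\in E$.

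Suppose $p\ge5$. Since $DE=0$, the class $Df_l$ comes from $(\pi_*B)/c^{p-2}$, and $Dy=\pm e_{pj}Df_l$ lies in $J$. Thus $c^2h=0$ in $P/c^{p-2}$. So $h=0$, and again $y\in E$.

In either case $y$ extends over $A/c^{p-2}$. By (9), the map $e_{pj}f_l$ then factors through the boundary map $\mathcal X\to\Sigma^{2p-3}\widetilde H$. That map is zero on $\pi_\star$. ∎

## 5. The residual circle action

Write $\pi_*k^{h\mathbb T}=k[t]$. For a $k$-module $M$ with $\mathbb T$-action, put
$$\mathcal O(M)=\mathrm{fib}\big(M^{h\mathbb T}\to M^{h\mathbb T}[t^{-1}]\big),\qquad O(M)=\pi_*\mathcal O(M).$$
Every element of $O(M)$ is killed by a power of $t$. Since $\mathcal O(M)/t\simeq M$, there is a Gysin sequence
$$\cdots\xrightarrow{t}O(M)_i\xrightarrow{\rho}\pi_iM\xrightarrow{\tau}O(M)_{i+1}\xrightarrow{t}O(M)_{i-1}\to\cdots.$$
Normalize $t$ so that $\rho\tau=D$. The map $\rho$ preserves weight and $\tau$ raises it by $1$.

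Suppose $M$ is the fibre of an equivariant map of $k$-algebras. Then $O(M)$ is a non-unital graded-commutative ring, $\rho$ is multiplicative, and
$$\tau(y)\,o=\tau(y\,\rho(o)).\tag{11}$$

Call $M$ *$D$-acyclic* if the complex $(\pi_*M,D)$ is exact. In that case $\rho$ is injective on $\operatorname{im}\tau$, which says that $\ker t\cap\operatorname{im}t=0$. As $t$ is locally nilpotent, it follows that $t=0$. So $\tau$ is onto, and $\rho$ is injective with image $\operatorname{im}D$.

Let $\bar F,\bar B,\bar B_0$ be the fibres of the split surjections from $F,B,B_0$ to $W$ induced by $\psi$.

**Proposition 5.1.** *There is an isomorphism of non-unital $k[b]$-algebras $O(\bar B)\cong cR\oplus\widetilde E$, with $\widetilde E^2=0$, which preserves weights. Under it:*

- *$\rho(cr)=cr-d\,Dr$ for $r\in R$, and $\rho$ restricts to the projection $\widetilde E\to E$;*
- *$t\cdot cR=0$ and $t\cdot c^le_n=u\,c^{l+p-2}e_{n-p+1}$, for a fixed $u\in k^\times$.*

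*Moreover $O(\bar F)$ is the subring $S^+\oplus\widetilde E$.*

*Proof for $p=2$.* We have $\pi_*\bar B=cR\oplus k[b]a\oplus dR$, with $DR=0$ and $D(dr)=cr$.

Since $D$ is injective in odd degrees, $\ker t\cap\operatorname{im}t=0$ in even degrees. So $t$ kills the even part of $O(\bar B)$. That part is therefore $\tau(dR)$, and $\rho$ maps it isomorphically onto $cR$.

There are no nonzero odd $D$-cycles, so $\rho$ vanishes on the odd part. Hence $t$ is onto on the odd part, with kernel $\tau(k[b]a)\cong k[b]a$. Put $e_0=\tau(a)$ and choose $e_{n+1}$ with $te_{n+1}=e_n$. These classes form a $k[b]$-basis of the odd part.

All products with odd classes vanish, since odd classes are infinitely $t$-divisible and every class is $t$-power torsion. This agrees with the statement, because $c\widetilde E=0$ for $p=2$.

*Proof for $p$ odd.* Put $L=\tau_{\ge1}A\otimes_AB$. There is an equivariant cofibre sequence $L\to\bar B\to\bar B_0$. Let $\partial$ be its connecting map.

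**Step 1: the homotopy of $L$.** Proposition 3.3 gives an exact sequence
$$0\to k[b]\{\gamma_m:m\ge p\}\xrightarrow{\partial}\pi_*L\to(c,d)\pi_*B\to0 .$$
The class $c^{p-2}\otimes e_n\in\pi_*L$ dies in $B$, so it equals $\partial y$ for a unique $y$ in the left-hand group. By the definition of the differentials in (4), $\partial_{2p-3}y=c^{p-2}\gamma_ne$. So (6) gives
$$\partial\gamma_m=\alpha\,c^{p-2}\otimes e_{m-p}.\tag{12}$$

Consider the map $(R\oplus E)^{\oplus2}\to\pi_*L$ sending $(y,y')$ to $d\otimes y+c\otimes y'$. Its composite to $(c,d)\pi_*B$ is onto, with kernel $0\oplus c^{p-3}E$. By (12), this kernel maps isomorphically onto $\operatorname{im}\partial$. So the map is bijective.

Since $D(d\otimes y)=c\otimes y-d\otimes Dy$, the module $L$ is $D$-acyclic. The map $y\mapsto\tau(d\otimes y)$ is an isomorphism $R\oplus E\to O(L)$.

**Step 2: the additive structure.** By Lemma 3.2(3), $\bar B_0$ is $D$-acyclic. So $O(\bar B_0)$ is free over $k[b]$ on the classes $\tau\gamma_{n+1}$, and $\rho\tau\gamma_{n+1}=\gamma_ne$.

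The connecting map $O(\bar B_0)\to O(L)$ vanishes, because $\partial(\gamma_ne)=0$ and $\rho$ is injective on $O(L)$. We get an exact sequence
$$0\to O(L)\to O(\bar B)\to O(\bar B_0)\to0 .$$
The odd part of $O(L)$ has weights $2,\dots,p-1$. So $\tau\gamma_{n+1}$ has a unique lift $\tilde e_n$ of weight $1$. The class $\rho\tilde e_n$ is an odd $D$-cycle, so it lies in $E$. It has weight $1$ and maps to $\gamma_ne$, so it equals $e_n$.

Define an additive isomorphism $cR\oplus\widetilde E\to O(\bar B)$, linear over $k[b]$, by
$$e_n\mapsto\tilde e_n,\qquad cy\mapsto\tau(dy)\quad(y\in R\oplus E).$$
Here we use the isomorphism $c:E\to c\widetilde E$. The formulas for $\rho$ follow from $\rho\tau=D$.

**Step 3: products.** For $r,r'\in R$ and $o\in\widetilde E$, formula (11) gives
$$\tau(dr)\,\tau(dr')=\tau(d\,crr'),\qquad\tau(dr)\,o=\tau(d\,r\rho(o)).$$
These are the products $(cr)(cr')$ and $(cr)o$. The map $\rho$ is injective in even degrees and $E^2=0$, so $\widetilde E^2=0$.

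**Step 4: the action of $t$.** Since $t\tau=0$, it remains to compute $t\tilde e_n$. Model the cofibre sequences
$$\Sigma M\xrightarrow{\tau}\mathcal O(M)\xrightarrow{t}\Sigma^2\mathcal O(M),\qquad M=L,\ \bar B,\ \bar B_0,$$
by a $3\times3$ diagram of chain complexes with short exact rows and columns.

Lift a cycle representing $\gamma_{n+1}$ to a chain $g$ of $\bar B$. The boundary of $g$ lies in $L$ and represents $\partial\gamma_{n+1}$. The class $\tilde e_n$ is represented by a cycle $\tau g+v$, where $v$ is a chain of $\mathcal O(L)$. So $t\tilde e_n$ is the image of the class $[tv]\in O(L)$.

The map $\rho$ is the connecting homomorphism of the displayed sequence, and the boundaries of $v$ and $\tau g$ cancel. Hence, by (12),
$$\rho[tv]=\pm\partial\gamma_{n+1}=\pm\alpha\,c^{p-2}\otimes e_{n+1-p},$$
with a sign independent of $n$. As $\rho$ is injective on $O(L)$, we conclude that
$$t\tilde e_n=\pm\alpha\,\tau(dc^{p-3}e_{n+1-p}).$$
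This is the stated formula.

*The subring $O(\bar F)$, for all $p$.* Let $C'$ be the cofibre of $\bar F\to\bar B$. By (1), $\pi_*C'=K_1[s^{-1}]/K_1$. By (8), the equivariant composite
$$\tau_{\ge1}A\otimes_kW\to\bar B\to C'$$
is an equivalence. So $O(\bar F)$ is the kernel of $O(\bar B)\to O(C')$, and $C'$ is $D$-acyclic.

Since $\rho$ is injective on $O(C')$, this kernel consists of the classes $o$ with $q\rho(o)\in K_1$. By Theorem A it is $S^+\oplus\widetilde E$. ∎

## 6. Larger groups

### Proof of Theorem C

We prove by induction on $m$ that $\pi_*^{C_{p^m}}T_{C_{p^m}}\cong\mathcal R_m$, with $\chi_m$ the map to homotopy fixed points. The case $m=1$ is Theorem A.

Let $G=C_{p^{m+1}}$ and $\bar G=G/C_p$. Let $X=(T_G)^{C_p}$, regarded as a genuine $\bar G$-ring spectrum. Its underlying spectrum is $F$, with $\bar G$ acting through $\mathbb T$. Inflation gives a ring map $\iota:T_{\bar G}\to X$.

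**Step 1: a multiplicative retraction.** The $\bar G$-spectrum $\Phi^{C_p}H_G$ is connective. Its $\underline\pi_0$ is $\underline k$, because transfers in $\underline k$ from the trivial group to nontrivial $p$-groups vanish. So truncation is a ring retraction of
$$j:H_{\bar G}=(H_G)^{C_p}\to\Phi^{C_p}H_G.$$
This idea underlies the modular fixed point functors of [BG] and [Fu]. Applying THH gives a ring map
$$\Psi:X\to\Phi^{C_p}T_G\to T_{\bar G}$$
with $\Psi\iota\simeq\mathrm{id}$. On underlying spectra it is the map $F\to W$ induced by $\psi$. With $Y=\mathrm{fib}(\Psi)$, we obtain
$$\pi_*^GT_G=\pi_*^{\bar G}T_{\bar G}\oplus\pi_*^{\bar G}Y,$$
where the first summand is a subring and the second is an ideal.

**Step 2: the ideal.** Every nontrivial subgroup of $G$ contains $C_p$. So for any $G$-spectrum $M$, the fibre of $M^{C_p}\to\Phi^{C_p}M$ is $(EG_+\otimes M)^{C_p}$. This is built from free $\bar G$-cells.

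Hence $j$ and $X\to\Phi^{C_p}T_G$ become equivalences after smashing with $\widetilde E\bar G$. The same then holds for $\mathrm{THH}(j)$, for $\iota$, and for $\Psi$. It follows that $Y\simeq E\bar G_+\otimes Y$, and so
$$Y^{\bar G}\simeq\mathrm{fib}\big(\bar F^{h\bar G}\to\bar F^{t\bar G}\big).$$
The ring $X^{\bar G}$ acts on this through $F^{h\bar G}$. In particular, $\pi_*^{\bar G}T_{\bar G}$ acts through $\chi_m$ and $K_m=\pi_*W^{h\bar G}$.

For a $k$-module $M$ with $\mathbb T$-action, the natural multiplicative map
$$k^{h\bar G}\otimes_{k^{h\mathbb T}}M^{h\mathbb T}\to M^{h\bar G}$$
is an equivalence. Indeed, $M^{h\bar G}=(k^{\mathbb T/\bar G}\otimes_kM)^{h\mathbb T}$, and $k^{\mathbb T/\bar G}$ is an extension of two shifted trivial modules.

The class $t$ restricts to a unit multiple of $s$, and $M^{t\bar G}=M^{h\bar G}[s^{-1}]$. Since $H^{-*}(\bar G;k)$ is free over $k[t]$, we get an isomorphism of non-unital $K_m$-algebras
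$$\pi_*^{\bar G}Y\cong H^{-*}(\bar G;k)\otimes_{k[t]}O(\bar F).$$
By Proposition 5.1 this is $O_m$, except that the action of $s$ carries a constant. We remove the constant in Step 4.

**Step 3: the map to homotopy fixed points.** On $\pi_*^{\bar G}T_{\bar G}$, this map is $\chi_m$ followed by inflation. Inflation is bijective on $H^1$ and zero on $H^2$. We choose the classes $x$ compatibly under inflation.

On $O(\bar F)$, the map factors through
$$\pi_*F^{h\mathbb T}\to\pi_*(W^{hC_p})^{h\mathbb T}=\pi_*W^{h\mathbb T'}.$$
The last ring injects into $K_1$, and the composite $O(\bar F)\to K_1$ is $q\rho$. This equals $q$ on $S^+$ and vanishes on $\widetilde E$.

Choose all the classes $s$ to be restrictions of one generator of $H^2(B\mathbb T';k)$. Linearity over $H^*(\bar G;k)$ then gives the stated formula for $\chi_{m+1}$.

**Step 4: the constant.** With these choices, $s\,e_n=\beta c^{p-2}e_{n-p+1}$ for some $\beta\in k^\times$ independent of $m$. Replace $s$ by $\beta^{m-1}s$ in $K_m$, and $c$ by $\beta^{-m}c$ in $O_m$. Since $\beta^{p-1}=1$, this makes the constant equal to $1$. It preserves the relation in $R$ and the formulas for all the $\chi_m$. This completes the induction.

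**Step 5: freeness and the Poincaré series.** The ring $\mathcal R_n$ is bounded below and has no $b$-torsion, so it is free over $k[b]$. By Proposition 3.3, $\pi_*B$ has Poincaré series
$$\frac{1-z^{2p}+z^3(1-z^{2p-4})}{(1-z)(1-z^2)^2}.$$
By (8), subtracting $z/((1-z)(1-z^2))$ gives the series of $\mathcal R_1$.

Counting monomials, the series of $S^+$ and $\widetilde E$ are $z^4h(z)$ and $z^3h(z)$, where $h(z)=(1-z^{2p-2})/(1-z^2)^3$. So each $O_m$ contributes
$$(1+z^{-1})(z^3+z^4)h(z)=\frac{z^2-z^{2p}}{(1-z)^2(1-z^2)}.$$
Summing gives the stated series. ∎

### Proof of Theorem D

The Mackey functors $\underline\pi_iT_G$ are modules over $\underline k$, so they are cohomological. The Cartan–Eilenberg argument identifies $\pi_*^GT_G$ with the stable elements of $\pi_*^CT_C$.

An element centralizing a subgroup $C''\le C$ acts on $H_{C''}$ by a ring automorphism. Such an automorphism is homotopic to the identity, since the Green functor $\underline k$ has no nontrivial automorphisms. So the element acts trivially on the homotopy of $T_{C''}=S^1\otimes H_{C''}$.

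By Burnside's fusion theorem, $N_G(C)$ controls fusion in the abelian Sylow subgroup $C$. The stable elements are therefore the invariants of $N_G(C)/C_G(C)$. This group has order prime to $p$, so it acts through the subgroup of order $f$ in $\mathbb F_p^\times$. All the constructions above are $\mathbb F_p^\times$-equivariant with the stated weights. Hence $\pi_*^GT_G\cong\mathcal R_n^{(f)}$, and this ring is free over $k[b]$.

Finally, $H\underline U\simeq H\otimes_kU$. Since THH preserves pushouts,
$$\mathrm{ETHH}(H\underline U)\simeq T_G\otimes_W\mathrm{THH}(U).$$
Fixed points commute with this tensor product. Freeness over $k[b]$ gives the stated Künneth isomorphism. ∎
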